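\documentclass{amsart}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wk}{\mathrm{w}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Links and equisingular families of real singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link of a singularity of a real polynomial map $(\R^n,0)\to(\R^p,0)$ does not change in an equisingular family. We prove a converse, in all dimensions and with any number of parameters. Restriction to a sphere is a weak homotopy equivalence from the space of weakly isolated singularities onto a union of components of the space of smooth maps transverse to zero. For $(n,p)=(4,2)$ all components occur. The corresponding statement for isolated singularities with a Milnor condition holds over every component of the space of open books that is realised by one tame singularity. Isolated singularities of real-valued functions, complex polynomials and strongly inner non-degenerate mixed polynomials are tame. It follows that two arbitrary isolated singularities $\R^4\to\R^2$ with the same oriented link are joined by a topologically trivial polynomial family, provided that this link has a tame realisation. We also show that every smooth splitting of a tame singularity is realised by a polynomial deformation of an equisingular one.
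\end{abstract}

\maketitle

\noindent \textit{Keywords:} real algebraic link; weakly isolated singularity; equisingular deformation; Milnor fibration; mixed function; open book

\vspace{0.2cm}

\noindent \textit{Mathematics Subject Classification 2020:} 32S55, 14P25, 14B07, 57K10, 58K60.

\section{Introduction}
This article takes its starting point from the description of links of inner non-degenerate mixed functions in \cite{ABS,bodeII}. A classification of singularities by their links has two parts. One has to know which links occur, and one has to know how the singularities with a given link are related. We are concerned with the second part.

\subsection{Background}
Let $f:(\R^n,0)\to(\R^p,0)$ be a polynomial map, where $n\geq p\geq 1$ and $n\geq2$. The origin is an \textit{isolated singularity} if $f$ has no critical points in a punctured neighbourhood of it, and a \textit{weakly isolated singularity} if no such critical point lies on $f^{-1}(0)$. We allow the origin itself to be a regular point. In both cases $f^{-1}(0)$ meets small spheres transversely in the \textit{link} $L_f$. For $(n,p)=(4,2)$ this is an oriented link in $S^3$, and it is fibered if the singularity is isolated \cite{milnor}.

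Most work on real singularities and their links concerns existence. Every link in $S^3$ comes from a weakly isolated singularity \cite{ak}, even a semiholomorphic one \cite{bodeAK}. Benedetti and Shiota conjectured that every fibered link comes from an isolated singularity \cite{benedetti}, and families of examples were constructed in \cite{looijenga,boderalg,bodeT,bodeII}. These constructions can produce the same link from polynomials that look unrelated. For instance, \cite{bodeII} obtains certain links both from Newton boundaries with one compact 1-face and from Newton boundaries with many.

For complex plane curves it is classical that singularities with the same link are connected by equisingular deformations. In higher dimensions the topological type of a complex singularity does not determine its deformation class: multiplicity is constant in $\mu$-constant families \cite{FP}, but by the recent examples in \cite{openai} it is not a topological invariant. For real maps, King \cite{king} studied families without coalescing of critical points, and there are many criteria for a \emph{given} family to be topologically trivial, see \cite{araujo,bekka,ES}. We are not aware of an earlier general result that \emph{produces} an equisingular family of real polynomials from an isotopy of links.

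The obstacle is the one that appears in the existence problem. Polynomials approximate any smooth map $g$ on the sphere, but the cone $|x|^kg(x/|x|)$ can only be a polynomial if $g$ is even or odd. Symmetries of this kind constrain the links of radially weighted homogeneous mixed functions \cite{bodeII}, and an isotopy between two links has no reason to respect them.

\subsection{Main results}
We write $r=|x|$. The sphere and the closed ball of radius $r$ in $\R^n$ are $S_r$ and $B_r$, with $S=S_1$ and $B=B_1$. For $\xi\in\R^p$ we put $f_\xi=\langle\xi,f\rangle$.

\begin{definition}\label{def:cond}
Let $f$ be a smooth map to $\R^p$, defined near $S_r$. A \textbf{polar pair} on $S_r$ consists of a point $x\in S_r$ and a unit vector $\xi\in\R^p$ with $\nabla f_\xi(x)\in\R x$. We consider the following conditions on $S_r$.
\begin{itemize}
\item[(W)] $f(x)\neq0$ for every polar pair $(x,\xi)$.
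\item[(I)] Condition (W) holds and $f$ has no critical point on $S_r$.
\item[(O)] $f_\xi(x)\neq0$ for every polar pair $(x,\xi)$.
\item[(M)] Condition (O) holds and at every polar pair the \textbf{slope}
\[
\sigma_f(x,\xi)=\frac{\langle x,\nabla f_\xi(x)\rangle}{f_\xi(x)}
\]
is positive.
\end{itemize}
A polynomial map with $f(0)=0$ is \textbf{tame} if it satisfies (M) on all small spheres and its slopes are bounded near the origin.
\end{definition}

Condition (W) says that $0$ is a regular value of $f|_{S_r}$. Condition (O) says that in addition $f/|f|$ is a submersion on $S_r\setminus f^{-1}(0)$, so that $f$ defines an open book. Both depend only on $f|_{S_r}$. The Milnor condition (M) implies the other three.

\begin{proposition}\label{prop:tame}
A polynomial map with an isolated singularity is tame if it is real-valued, a complex polynomial $\C^l\to\C$, radially weighted homogeneous, or a strongly inner non-degenerate mixed polynomial $\C^2\to\C$.
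\end{proposition}

Let $\cP^{\wk}$ and $\cP^{\st}$ be the sets of polynomial maps $(\R^n,0)\to(\R^p,0)$ that satisfy (W), respectively (M), on $S_r$ for all $0<r\leq1$. The radius $1$ is only a normalisation, since $f(x)$ can be replaced by $f(\varepsilon x)$. Both sets carry the direct limit topology with respect to the degree, so a compact family has bounded degree. Let $\cL^{\wk}$ and $\cL^{\st}$ be the spaces of smooth maps $S\to\R^p$ that satisfy (W), respectively (O), with the $C^\infty$-topology. For $*\in\{\wk,\st\}$ there is a restriction map $\res:\cP^*\to\cL^*$.

\begin{theorem}\label{thm:main}
Let $H\in\cP^*$, and if $*=\st$ assume that $H$ is tame. Let $\mathcal{C}$ be the path component of $\cL^*$ that contains $H|_S$. Then
\[
\res:\res^{-1}(\mathcal{C})\to\mathcal{C}
\]
is a weak homotopy equivalence.
\end{theorem}

Thus a single polynomial realisation is enough. Once it exists, every family in $\mathcal{C}$ over a finite complex is homotopic to the restriction of a family of polynomial singularities, and that family is unique up to homotopy. Only $H$ has to be tame. For $p=1$ this is automatic.

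\begin{corollary}\label{cor:weak}
For $(n,p)=(4,2)$ the map $\res:\cP^{\wk}\to\cL^{\wk}$ is a weak homotopy equivalence.
\end{corollary}

Surjectivity on path components is the realisation theorem of \cite{ak,bodeAK}, which we use. The corollary extends it to families.

An isolated singularity need not satisfy (O) on small spheres \cite[\S11]{milnor}. Our next result allows such singularities.

\begin{definition}\label{def:equi}
Two polynomial maps $(\R^n,0)\to(\R^p,0)$ are \textbf{equisingular} if they are joined by a piecewise real analytic path $f_t$ of such maps, of bounded degree, for which there is an $\varepsilon>0$ such that every $f_t$ satisfies (I) on $S_r$ for all $0<r\leq\varepsilon$.
\end{definition}

Such a path has no coalescing of critical points and a uniform Milnor radius. It is topologically trivial as a family of maps (Lemma~\ref{lem:trivial}).

\begin{theorem}\label{thm:class}
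Let $f,g:(\R^n,0)\to(\R^p,0)$ be polynomial maps with isolated singularities.
\begin{itemize}
\item[(a)] Let $p=1$. Then $f$ and $g$ are equisingular if and only if $\{f\geq0\}$ and $\{g\geq0\}$ meet a small sphere in ambient isotopic domains.
\item[(b)] Let $(n,p)=(4,2)$ and suppose that $L_f$ is the oriented link of some tame singularity. Then $f$ and $g$ are equisingular if and only if $L_f$ and $L_g$ are isotopic as oriented links.
\item[(c)] Let $f$ and $g$ be complex polynomials in at least four variables with isomorphic Seifert forms. Then they are equisingular as mixed polynomials.
\end{itemize}
\end{theorem}

All three parts follow from Theorem~\ref{thm:general}, which holds for all $(n,p)$. In (b) there is no non-degeneracy assumption on $f$ or $g$. By Proposition~\ref{prop:tame} the assumption on the link holds for the links of complex plane curves, the odd fibered links of \cite{looijenga}, the closures of squares of homogeneous braids \cite{boderalg} and the links obtained from compatible sequences of P-fibered braids in \cite{bodeII}. We do not know whether it holds for every real algebraic link, and we do not prove the conjecture of Benedetti and Shiota.

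The same construction determines how the singularities in an equisingularity class can split.

\begin{theorem}\label{thm:split}
Let $H\in\cP^{\st}$ be tame. Let $\Phi:B\to\R^p$ be a smooth map that satisfies (M) on $S$, has finitely many critical points $z_1,\ldots,z_k$ and is polynomial near each of them. Suppose that $\Phi|_S$ and $H|_S$ lie in the same component of $\cL^{\st}$. Then there is a real analytic family of polynomial maps $F_s$, $0\leq s\leq s_0$, of bounded degree such that $F_0$ is equisingular to $H$ and, for $s>0$, the critical points of $F_s$ in $B$ are exactly the points $sz_i/2$. After translations, the singularity of $F_s$ at $sz_i/2$ is equisingular to that of $\Phi$ at $z_i$.
\end{theorem}

Maps such as $\Phi$ are a version of the topological unfoldings that Neumann and Rudolph introduced as a model for deformations of singularities \cite{NR}. A realisation result of a similar flavour, for real parts of Milnor fibres of space curves, is due to Mond and van Straten \cite{MS}.

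All of the proofs rest on the map $x\mapsto 2x/(s+|x|^2)$. It is close to a dilation near the origin and close to an inversion for $|x|\gg\sqrt{s}$. Composing with it places an arbitrary isotopy of links on an annulus, where polynomial approximation meets no symmetry constraint, and shrinks this annulus to the origin as $s\to0$. The map has a fold along $|x|=\sqrt{s}$. A rapidly increasing radial factor prevents the fold from creating critical points, and this is where tameness is needed.

\subsection{Outline of the paper}
Section~\ref{sec2} collects properties of slopes and proves Proposition~\ref{prop:tame}. The basic polynomial family is constructed in Section~\ref{sec3}. In Section~\ref{sec4} we use it to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:weak}. Section~\ref{sec5} adds control over jets, which gives Theorem~\ref{thm:split}. Arbitrary isolated singularities and Theorem~\ref{thm:class} are treated in Section~\ref{sec6}.

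\section{Slopes and tame singularities}\label{sec2}

In this section we study how the conditions of Definition~\ref{def:cond} behave under radial changes and under perturbations. For a point $x$ and a unit vector $\xi$ we write
\begin{equation}\label{eq:abc}
b=\langle x,\nabla f_\xi(x)\rangle,\qquad c=f_\xi(x),\qquad a=\left(|x|^2|\nabla f_\xi(x)|^2-b^2\right)^{1/2}.
\end{equation}
Thus $a$ is $|x|$ times the length of the part of $\nabla f_\xi$ tangent to the sphere. For $x\neq0$ the pair $(x,\xi)$ is polar if and only if $a=0$, and then its slope is $b/c$.

\begin{lemma}\label{lem:radial}
Let $D(r)$ and $\varrho(r)$ be positive smooth functions, let $y=\varrho(r)x/r$ and $G(x)=D(r)g(y)$. Then $(x,\xi)$ is polar for $G$ if and only if $(y,\xi)$ is polar for $g$. The map $G$ satisfies (W), or (O), on $S_r$ if and only if $g$ does on $S_{\varrho(r)}$. In the case of (O) we have
\begin{equation}\label{eq:slope}
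\sigma_G(x,\xi)=\frac{r\varrho'}{\varrho}\,\sigma_g(y,\xi)+\frac{rD'}{D}.
\end{equation}
\end{lemma}
\begin{proof}
Up to a dilation, $G|_{S_r}$ is a positive multiple of $g|_{S_{\varrho(r)}}$. Eq.~\eqref{eq:slope} is obtained by applying $r\partial_r$ to $\log|G_\xi|$.
\end{proof}

Note that $\varrho'$ may vanish or be negative. The next lemma is the usual application of the {\L}ojasiewicz inequality to finite determinacy.

\begin{lemma}\label{lem:stable}
Let $f_t$ be a continuous semialgebraic family of polynomial maps of bounded degree over a compact semialgebraic set $T$. Let (X) be one of the conditions (W), (I), (M), or (M) with all slopes less than a given $N>0$. Suppose that every $f_t$ satisfies (X) on $S_r$ for $0<r\leq\varepsilon$. Then there are $K\in\mathbb{N}$ and $C>0$ such that, for all these $t$ and $r$, the map $f_t+e$ satisfies (X) on $S_r$ whenever
\begin{equation}\label{eq:small}
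|e|+r\|de\|<Cr^K\quad\text{on }S_r.
\end{equation}
In the case of (I) we also have $|f_t(x)|\geq Cr^K$ and $|b|\geq Cr^K$ at all polar pairs.
\end{lemma}
\begin{proof}
Condition (X) says that $(a,b,c,|f|)$ avoids a closed semialgebraic subset of $\R^4$. In the four cases this subset is
\begin{gather*}
\{a=|f|=0\},\qquad \{a=|f|=0\}\cup\{a=b=0\},\\
\{a=0,\ bc\leq0\},\qquad \{a=0,\ b(Nc-b)\leq0\}.
\end{gather*}
The distance to it is a continuous semialgebraic function of $(t,x,\xi)\in T\times B_\varepsilon\times S^{p-1}$ that can only vanish where $x=0$. By \cite[Corollary 2.6.7]{BCR} it is at least $2C|x|^K$ for some $C$ and $K$. This gives the last assertion. Adding $e$ changes each of the four numbers by at most $|e|+r\|de\|$, which gives the first.
\end{proof}

Suppose that the $K$-jet of $e$ vanishes at the origin. By Taylor's formula, Eq.~\eqref{eq:small} then holds for all sufficiently small $r$. If $e$ is also small in $C^K(B_\varepsilon)$, it holds for all $r\leq\varepsilon$.

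We recall the definition of strong inner non-degeneracy from \cite{ABS}. Let $P_1,\ldots,P_N$ be the weight vectors of the compact 1-faces of the Newton boundary of a mixed polynomial $f(u,v)$, ordered so that the ratios $k_i$ of the weight of $u$ to the weight of $v$ decrease. One requires that the face functions $f_{P_1}$ and $f_{P_N}$ have no critical points in $\{v\neq0\}$ and $\{u\neq0\}$, respectively, and that the face functions of all 1-faces and all non-extreme vertices have no critical points in $(\C^*)^2$. Such an $f$ has an isolated singularity \cite{ABS}.

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
At a polar pair near the origin we have $\nabla f_\xi=\lambda x$ with $\lambda\neq0$, so $b=\lambda|x|^2\neq0$. We have to show that $c/b$ is bounded below by a positive constant. If it is not, the curve selection lemma \cite[\S3]{milnor} gives an analytic arc $(x(\tau),\xi(\tau))$, consisting of polar pairs for $\tau>0$, with $x(0)=0$ and $\lim c/b\in[-\infty,0]$. It therefore suffices to show that $\lim c/b>0$ along every such arc of polar pairs.

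\emph{Real-valued and complex polynomials.} The inequality of Bochnak and {\L}ojasiewicz \cite{BL} states that a real analytic function $g$ with $g(0)=0$ satisfies $|x||\nabla g|\geq C|g|$ near the origin for some $C>0$. In both cases $|\nabla f_\xi|$ is independent of the unit vector $\xi$. Applying the inequality to the components of $f$ therefore gives $|f|=O(|b|)$ at polar pairs. Along the arc,
\[
\frac{\tau c'}{b}=\frac{\tau\langle\xi',f\rangle}{b}+\frac{\tau\langle x,x'\rangle}{|x|^2}\longrightarrow\ord x .
\]
Hence $c$ is not identically zero. Since $c(0)=0$, we obtain $c/b\to\ord x/\ord c>0$.

\emph{Radially weighted homogeneous maps.} If $f(t^{q_1}x_1,\ldots,t^{q_n}x_n)=t^df(x)$ for $t>0$, with positive weights, Euler's identity gives $d\cdot c=\lambda\sum q_jx_j^2$. Thus $c/b\geq\min_j q_j/d$.

\emph{Strongly inner non-degenerate mixed polynomials.} Write $x=(u,v)$, $\alpha=\ord u$ and $\beta=\ord v$. One of the orders may be infinite. Let $q=(q_1,q_2)$ be $(\alpha,\beta)$ if $k_N\leq\alpha/\beta\leq k_1$, let it be $(k_1\beta,\beta)$ if $\alpha/\beta>k_1$, and let it be $(\alpha,\alpha/k_N)$ if $\alpha/\beta<k_N$. Then $(U,V)=(\tau^{-q_1}u,\tau^{-q_2}v)$ converges to a point $x_0=(u_0,v_0)$, which by assumption is not a critical point of the face function $f_q$. Let $d$ be the weighted degree of $f_q$ and $g=\langle\xi(0),f_q\rangle$. Then $\nabla g(x_0)\neq0$, $\tau^{-d}c\to g(x_0)$, and
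\begin{equation}\label{eq:limits}
\nabla_ug(x_0)=\lim\tau^{2q_1-d}\lambda U,\qquad \nabla_vg(x_0)=\lim\tau^{2q_2-d}\lambda V.
\end{equation}
Put
\[
b_1=\langle u_0,\nabla_ug(x_0)\rangle=\lim\tau^{-d}\lambda|u|^2,\qquad
b_2=\langle v_0,\nabla_vg(x_0)\rangle=\lim\tau^{-d}\lambda|v|^2.
\]
We have $b_1b_2\geq0$. Unless both vanish, Euler's identity gives
\[
\frac{c}{b}\longrightarrow\frac{q_1b_1+q_2b_2}{d(b_1+b_2)}>0.
\]

Suppose that $b_1=b_2=0$. By Eq.~\eqref{eq:limits} and $\nabla g(x_0)\neq0$, one coordinate of $x_0$ vanishes. By symmetry we may assume that $u_0=0$, so that $\alpha/\beta>k_1$, $v_0\neq0$, $\nabla_vg(x_0)=0$ and $\nabla_ug(x_0)\neq0$. Then $u$ is not identically zero, $\tau^{2q_1-d}|\lambda|\to\infty$ and $\tau^{2q_2-d}\lambda\to0$. Hence $k_1=q_1/q_2<1$.

Since $\nabla_ug(0,v_0)\neq0$, the first 1-face contains a lattice point $(1,\nu)$. The line through this face meets the vertical axis at height $\nu+k_1\notin\mathbb{Z}$, so $\Delta=(1,\nu)$ is the extreme vertex. The differential of $f_{P_1}$ at $(0,v)$ is given by the real linear map $u\mapsto f_\Delta(u,v)$, which is therefore invertible for $v\neq0$. Thus $f_\Delta$ has no critical points in $(\C^*)^2$. We can now repeat the argument with $q=(\alpha,\beta)$. This time $f_q=f_\Delta$ and $x_0\in(\C^*)^2$, so $b_1$ and $b_2$ do not both vanish.
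\end{proof}

\section{Polynomial families from smooth maps}\label{sec3}

We identify $\R^n\cup\{\infty\}$ with $S^n\subset\R^{n+1}$ by $y\mapsto(2y,|y|^2-1)/(1+|y|^2)$. The involution $\iota(y)=2y/|y|^2$ is a chart at $\infty$ and exchanges $\{|y|\geq2\}\cup\{\infty\}$ with $B$. Let $\cR_m$, $m\geq1$, be the space of restrictions to $S^n$ of polynomial maps $\R^{n+1}\to\R^p$ of degree at most $m$. Every $\Psi\in\cR_m$ has the form
\begin{equation}\label{eq:P}
\Psi(y)=\frac{P(y)}{(1+|y|^2)^m},\qquad \deg P\leq 2m.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\Phi_t:S^n\to\R^p$ be a continuous family of smooth maps over a compact metric space $T$. Let $Y\subset S^n$ be finite, $K\in\mathbb{N}$ and $\delta>0$. Then for some $m$ there is a continuous family $\Psi_t\in\cR_m$ such that $\|\Psi_t-\Phi_t\|_{C^K}<\delta$ and $\Psi_t$ has the same $K$-jets as $\Phi_t$ on $Y$.
\end{lemma}
\begin{proof}
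The Weierstrass theorem and a partition of unity on $T$ give a continuous family $\Psi'_t$ of bounded degree that is arbitrarily $C^K$-close to $\Phi_t$. The map $j_Y$ that sends a polynomial map to its $K$-jets on $Y$ is onto. Fix a linear right inverse $R$ in advance and put $\Psi_t=\Psi_t'+Rj_Y(\Phi_t-\Psi_t')$.
\end{proof}

For $\Psi\in\cR_m$, an odd positive integer $J$ and $s\in[0,1]$ we define
\begin{equation}\label{eq:family}
F_s(x)=D_s(r)\,\Psi\left(\frac{2x}{s+r^2}\right),\qquad D_s(r)=\left((s+r^2)^{2J}+(2r)^{2J}\right)^m.
\end{equation}

\begin{lemma}\label{lem:fold}
The map $F_s(x)$ is a polynomial in $x$ and $s$. Let $0<r\leq1$ and $\varrho=2r/(s+r^2)$.
\begin{itemize}
\item[(i)] If $\Psi$ satisfies (W) on $S_\varrho$, then $F_s$ satisfies (W) on $S_r$.
\item[(ii)] If $\varrho<1$ and $\Psi$ satisfies (M) on $S_\varrho$, then $F_s$ satisfies (M) on $S_r$.
\item[(iii)] If $\varrho\geq1$ and $\Psi$ satisfies (O) on $S_\varrho$ with $|\sigma_\Psi|<J$, then $F_s$ satisfies (M) on $S_r$.
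\end{itemize}
\end{lemma}
\begin{proof}
Put $A=s+r^2$. By Eq.~\eqref{eq:P},
\[
F_s(x)=\left(\frac{A^{2J}+(4r^2)^J}{A^2+4r^2}\right)^m A^{2m}P(2x/A).
\]
The quotient is a polynomial because $J$ is odd, and $A^{2m}P(2x/A)$ is a polynomial because $\deg P\leq2m$.

We now apply Lemma~\ref{lem:radial}, which gives (i) at once. We have
\[
\frac{r\varrho'}{\varrho}=\frac{s-r^2}{s+r^2}\in[-1,1],\qquad
\frac{rD_s'}{D_s}\geq 2mJ\,\frac{\varrho^{2J}}{1+\varrho^{2J}}>0.
\]
If $\varrho<1$, then $2r<s+r^2\leq s+r$, and so $r^2\leq r<s$. Both terms in Eq.~\eqref{eq:slope} are then positive. If $\varrho\geq1$, the second term is at least $J$ and the first has modulus less than $J$.
\end{proof}

The maps $\Psi$ will be approximations of the following smooth models.

\begin{lemma}\label{lem:model}
Let $H$ be as in Theorem~\ref{thm:main}. Let $f_t:\R^n\to\R^p$ be a continuous family of smooth maps over a compact metric space $T$, and let $\gamma_t:[1,2]\to\cL^*$ be a continuous family of paths from $f_t|_S$ to $H|_S$. Then there is a continuous family of smooth maps $\Phi_t:S^n\to\R^p$ with
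\[
\Phi_t=f_t\ \text{ on }B,\qquad \Phi_t=H\circ\iota\ \text{ on }\{|y|\geq2\},
\]
such that the family of paths $\varrho\mapsto\Phi_t(\varrho\,\cdot)|_S$, $1\leq\varrho\leq2$, is homotopic to $\gamma_t$ in $\cL^*$ relative to the endpoints.

Moreover, there are $K$, $\delta$ and $N$ such that every smooth $\Psi$ that satisfies $\|\Psi-\Phi_t\|_{C^K}<\delta$ for some $t$, and has the same $K$-jet as $\Phi_t$ at $\infty$, has the following properties.
\begin{itemize}
\item[(i)] $\Psi(\varrho\,\cdot)|_S\in\cL^*$ for all $\varrho\geq1$. If $*=\st$, then $|\sigma_\Psi|<N$ on $\{|y|\geq1\}$.
\item[(ii)] On all $S_r$ with $0<r\leq1$, the map $\Psi\circ\iota$ satisfies (W) if $*=\wk$, and (M) if $*=\st$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a smooth partition of unity $\chi_0,\ldots,\chi_q$ on $[1,2]$ with small supports, where $\chi_0=1$ near $1$ and $\chi_q=1$ near $2$. Choose $\varrho_j$ in the support of $\chi_j$. For $\theta\in S$ put
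\[
\Phi_t(\varrho\theta)=\chi_0(\varrho)f_t(\varrho\theta)+\sum_{j=1}^{q-1}\chi_j(\varrho)\,\gamma_t(\varrho_j)(\theta)+\chi_q(\varrho)H(2\theta/\varrho).
\]
If the supports are small enough, $\Phi_t(\varrho\,\cdot)$ is uniformly $C^1$-close to $\gamma_t(\varrho)$. Since $\cL^*$ is $C^1$-open, the linear homotopy between them stays in $\cL^*$.

On the compact annulus $1\leq|y|\leq2$ property (i) holds for all $\Phi_t$ with a common $N$, and it is preserved by $C^1$-small perturbations. If $*=\st$, the slopes of $H$ are bounded on $B\setminus\{0\}$, and we increase $N$ so that they are less than $N$. Lemma~\ref{lem:stable}, applied to $H=\Phi_t\circ\iota$ on $B$, provides $K$ and $\delta$ for which (ii) holds, with slopes in $(0,N)$ if $*=\st$. By Lemma~\ref{lem:radial}, composition with $\iota$ only changes the sign of the slopes. This gives (i) for $\varrho\geq2$.
\end{proof}

The conclusions remain true if $K$ is increased or $\delta$ is decreased. If they apply to $\Psi$, they also apply to every convex combination of $\Psi$ and $\Phi_t$.

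\begin{lemma}\label{lem:end}
Let $\Psi\in\cR_m$ be as in Lemma~\ref{lem:model} and define $F_0$ by Eq.~\eqref{eq:family}. Then the segments from $F_0$ to $D_0H$ and from $D_0H$ to $H$ lie in $\cP^*$.
\end{lemma}
\begin{proof}
We have $F_0=D_0\cdot\Psi\circ\iota$. On $B$ the two segments consist of the polynomial maps
\[
D_0\cdot\left((1-u)\Psi+u\Phi_t\right)\circ\iota\qquad\text{and}\qquad\left((1-u)D_0+u\right)H,\qquad 0\leq u\leq1.
\]
They vanish at the origin, and the radial factors are positive and non-decreasing for $r>0$. The claim follows from Lemma~\ref{lem:model}(ii) and Lemma~\ref{lem:radial}.
\end{proof}

\section{Links of families of singularities}\label{sec4}

In this section we let the parameter $s$ in Eq.~\eqref{eq:family} run through all of $[0,1]$. The restriction of $F_s$ to $S$ is a positive multiple of $\Psi(\varrho\,\cdot)$ with $\varrho=2/(1+s)$. It therefore traverses exactly the path that was placed on the annulus $1\leq|y|\leq2$.

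\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the homotopy fibre of $\res$ over $H|_S$, which is non-empty, is weakly contractible. A map from a sphere $T$ of dimension at least $0$ to this fibre consists of a continuous family $f_t\in\cP^*$ and a continuous family of paths $\gamma_t$ in $\cL^*$ from $f_t|_S$ to $H|_S$. To contract it, it suffices to find a continuous family of paths in $\cP^*$ from $f_t$ to $H$ whose restriction to $S$ is homotopic to the family $\gamma_t$ relative to the endpoints.

By compactness the $f_t$ have degree at most some $d$. The maps in $\cP^*$ of degree at most $d$ form a semialgebraic set. Every continuous map from a sphere to a semialgebraic set is homotopic to a semialgebraic map \cite[Chapter III]{DK}. After prolonging the $\gamma_t$ accordingly, we may therefore assume that the family $f_t$ is semialgebraic.

Let $\Phi_t$, $K$, $\delta$ and $N$ be given by Lemma~\ref{lem:model}. By Lemma~\ref{lem:stable} we can increase $K$ and decrease $\delta$ so that the following holds as well. Every map that is $\delta$-close to $\Phi_t$ in $C^K$ and has the same $K$-jet at $0$ satisfies (W), respectively (M), on all spheres of radius at most $1$. Choose $\Psi_t\in\cR_m$ by Lemma~\ref{lem:approx} with $Y=\{0,\infty\}$, and put $\Psi_{t,u}=(1-u)\Phi_t+u\Psi_t$. Choose an odd $J\geq N$ and define $F_{t,s}$ from $\Psi_t$ by Eq.~\eqref{eq:family}.

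We first join $f_t$ to $F_{t,1}$ by the following three paths, each with $u$ going from $0$ to $1$:
\begin{align}
&(1+ur^2)^d\,(1-u+uD_1)\,f_t\left(\frac{(1+u)x}{1+ur^2}\right),\label{eq:path1}\\
&(1+r^2)^d\,D_1\,\Psi_{t,u}\left(\frac{2x}{1+r^2}\right),\label{eq:path2}\\
&(1+(1-u)r^2)^d\,D_1\,\Psi_t\left(\frac{2x}{1+r^2}\right).\label{eq:path3}
\end{align}
The maps in \eqref{eq:path1} are polynomial because $\deg f_t\leq d$. Those in \eqref{eq:path3} are polynomial multiples of $F_{t,1}$. The point $2x/(1+r^2)$ lies in $B$, where $\Phi_t=f_t$, so \eqref{eq:path2} is the segment from the end of the first path to the start of the third. All of these maps vanish at the origin.

Each of them has the form treated in Lemma~\ref{lem:radial}. For $0<r\leq1$ we have $0<\varrho\leq1$, $\varrho'\geq0$ and $D'\geq0$, and at least one of the two derivatives is positive. Hence all three paths lie in $\cP^*$.

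Next we follow $F_{t,s}$ from $s=1$ to $s=0$. These maps vanish at the origin because $\Psi_t(0)=0$, and they lie in $\cP^*$ by Lemma~\ref{lem:fold}. Finally, Lemma~\ref{lem:end} joins $F_{t,0}$ to $H$. The combined path has bounded degree and depends continuously on $t$.

It remains to restrict this path to $S$. We may disregard reparametrisations, as well as positive scalar factors, which are equal to $1$ at both ends. What is left is the concatenation of
\begin{itemize}
\item $\Psi_{t,u}|_S$, with $u$ going from $0$ to $1$,
\item $\Psi_t(\varrho\,\cdot)|_S$, with $\varrho$ going from $1$ to $2$,
\item $\Psi_{t,u}(2\,\cdot)|_S$, with $u$ going from $1$ to $0$.
\end{itemize}
These are three sides of the square $(u,\varrho)\mapsto\Psi_{t,u}(\varrho\,\cdot)|_S$, which lies in $\cL^*$ by Lemma~\ref{lem:model}(i). The fourth side is $\varrho\mapsto\Phi_t(\varrho\,\cdot)|_S$, and this family of paths is homotopic to $\gamma_t$.
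\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
By Theorem~\ref{thm:main} we only have to see that the image of $\res$ meets every component of $\cL^{\wk}$.

A component is determined by the isotopy class of the oriented zero set. Indeed, let $g_0,g_1:S^3\to\C$ in $\cL^{\wk}$ have the same oriented zero set $L$. Since $GL^+(2,\R)$ deformation retracts to $\C^*$, we can arrange by isotopies that both maps are complex linear on the fibres of a fixed tubular neighbourhood of $L$. Then $g_1/g_0$ extends to a smooth nowhere vanishing function on $S^3$. This function is of the form $\exp(h)$, and $\exp(uh)g_0$ joins $g_0$ to $g_1$.

The empty link is realised by $|x|^2$. Every other oriented link is the closure of a braid. For every braid, \cite[Theorem 1.1]{bodeAK} constructs a semiholomorphic polynomial with a weakly isolated singularity whose link is the closure of that braid. The strands are the simple roots of a polynomial in the holomorphic variable, so the induced orientation is that of the braid. After a dilation this polynomial lies in $\cP^{\wk}$.
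\end{proof}

\section{Deformations with prescribed critical points}\label{sec5}

We now allow the map on the unit ball to violate (M) in the interior. Multiplication by an increasing radial function could then create critical points. We avoid this by keeping $s$ small, so that $D_s$ is nearly constant in the relevant region, and by correcting finitely many jets.

\begin{proposition}\label{prop:glue}
Let $H\in\cP^{\st}$ be tame. Let $0<\kappa<1$ and let $\Phi:B\to\R^p$ be a smooth map that satisfies (M) on $S_r$ for $\kappa\leq r\leq1$. Suppose that $\Phi|_S$ and $H|_S$ lie in the same component of $\cL^{\st}$. Let $Y$ be a finite subset of the interior of $B_\kappa$, $K\in\mathbb{N}$ and $\delta>0$. Then there are $M\in\mathbb{N}$ and a real analytic family of polynomial maps $F_s$, $0\leq s\leq s_0$, of bounded degree with the following properties.
\begin{itemize}
\item[(i)] $F_0$ is joined to $H$ by two segments in $\cP^{\st}$.
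\item[(ii)] For $s>0$ the map $F_s$ satisfies (M) on $S_r$ for $\kappa s/2\leq r\leq1$.
\item[(iii)] For $s>0$ the map $w\mapsto s^{-M}F_s(sw/2)$ is $\delta$-close to $\Phi$ in $C^K(B_\kappa)$ and has the same $K$-jets as $\Phi$ on $Y$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $\kappa'<\kappa$ such that $\Phi$ satisfies (M) for $\kappa'\leq r\leq1$. Extend $\Phi$ to $S^n$ by Lemma~\ref{lem:model}, and increase $K$ if that lemma requires it. Among the smooth maps with the same $K$-jet at $\infty$, choose a $C^K$-ball $\mathcal{U}$ around $\Phi$ so small that Lemma~\ref{lem:model} applies to its members, with a common bound $N$, and that they satisfy (M) for $\kappa'\leq r\leq1$.

Write $j_Y$ for the $K$-jets on $Y$. By Lemma~\ref{lem:approx} there is a $\Psi\in\mathcal{U}\cap\cR_m$ that is $\delta/2$-close to $\Phi$ in $C^K(B_\kappa)$ and has $j_Y\Psi=j_Y\Phi$. After increasing $m$ we find a subspace $V\subset\cR_m$, consisting of maps with zero $K$-jet at $\infty$, on which $j_Y$ is an isomorphism onto the space of jets. From now on $m$ is fixed.

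Put $M=2mJ$. Substituting $x=sw/2$ in Eq.~\eqref{eq:family} and dividing by $s^M$ gives
\[
(\Lambda_{s,J}\Psi)(w)=\left(\left(1+\tfrac{s}{4}|w|^2\right)^{2J}+|w|^{2J}\right)^m\Psi\left(\frac{w}{1+\tfrac{s}{4}|w|^2}\right).
\]
This formula defines a linear map $\Lambda_{s,J}:\cR_m\to C^K(B_\kappa)$, also for $s=0$. Since $\kappa<1$, the function $(1+|w|^{2J})^m$ tends to $1$ in $C^K(B_\kappa)$ as $J\to\infty$. If we first choose a large odd $J\geq N$ and then a small $s_0$, the maps $\Lambda_{s,J}$ with $0\leq s\leq s_0$ are therefore as close as we like to the restriction map. The linear equation
\[
j_Y\Lambda_{s,J}(\Psi+E_s)=j_Y\Phi
\]
then has a unique solution $E_s\in V$, which depends analytically on $s$ and is as small as we like. In particular, we may assume that $\Psi+E_s\in\mathcal{U}$ and that $\Lambda_{s,J}(\Psi+E_s)$ is $\delta$-close to $\Phi$.

Define $F_s$ by Eq.~\eqref{eq:family} with $\Psi+E_s$ in place of $\Psi$. Then (iii) holds by construction, and (i) is Lemma~\ref{lem:end}. On the interval $\kappa s/2\leq r\leq1$ the function $\varrho=2r/(s+r^2)$ takes its minimum at an endpoint. Its values there are $\kappa/(1+s\kappa^2/4)$ and $2/(1+s)$, so $\varrho\geq\kappa'$ if $s_0$ is small. Hence (ii) follows from Lemma~\ref{lem:fold}.
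\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose $\kappa<1$ such that $\Phi$ satisfies (M) for $\kappa\leq r\leq1$, and let $Y=\{z_1,\ldots,z_k\}$. Each germ $\Phi(z_i+\cdot)-\Phi(z_i)$ is a polynomial with an isolated singularity, so it satisfies (I) on all small spheres \cite[Corollary 2.9]{milnor}. We apply Lemma~\ref{lem:stable} near each $z_i$ and use that $\Phi$ is a submersion elsewhere. For large $K$ and small $\delta$ it follows that every map as in Proposition~\ref{prop:glue}(iii) has critical set $Y$ in $B_\kappa$. It also follows that the segment between its germ at $z_i$ and that of $\Phi$ is, after translations, a path as in Definition~\ref{def:equi}.

Positive rescalings of source and target preserve the equisingularity class, and by Proposition~\ref{prop:glue}(ii) the map $F_s$ has no further critical points in $B$. By part (i), $F_0$ is equisingular to $H$.
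\end{proof}

\section{Links of arbitrary isolated singularities}\label{sec6}

For a general isolated singularity the open book is not visible on round spheres. We use a smooth version of Milnor's tube instead.

\begin{definition}
An \textbf{adapted ball} for a polynomial map $f$ is a smooth embedding $h:B\to\R^n$, equal to $y\mapsto\eta y$ near the origin for some $\eta>0$, such that $f\circ h$ satisfies (I) on $S_r$ for all $0<r\leq1$ and (M) on $S$. We call $f\circ h|_S\in\cL^{\st}$ a \textbf{Milnor open book} of $f$.
\end{definition}

The zero set of a Milnor open book is isotopic to $L_f$, because (W) holds on all spheres. If $f$ is tame, every small dilation $y\mapsto\eta y$ is an adapted ball.

\begin{lemma}\label{lem:adapted}
Every polynomial map $f$ with an isolated singularity has an adapted ball.
\end{lemma}
\begin{proof}
By \cite[Corollaries 2.9 and 3.4]{milnor} there is an $\varepsilon>0$ such that on $B_\varepsilon\setminus\{0\}$ condition (I) holds and $\nabla|f|^2$ is never a negative multiple of $x$. Let $K$ and $C$ be given by Lemma~\ref{lem:stable}. Fix an integer $k>K$, decrease $\varepsilon$ so that $2k\varepsilon^{2k-2K}<C^2$, and put $Q=|f|^2+r^{2k}$.

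We claim that on $B_\varepsilon\setminus\{0\}$, for unit vectors $\xi$,
\begin{equation}\label{eq:claim}
\nabla f_\xi(x)=\lambda\nabla Q(x)\quad\Longrightarrow\quad\lambda f_\xi(x)>0.
\end{equation}
We have $\lambda\neq0$, since $f$ is a submersion at $x$. The vector $\mu=\xi/\lambda-2f(x)$ satisfies $\nabla f_\mu(x)=2kr^{2k-2}x$. So $(x,\mu/|\mu|)$ is a polar pair with $b=2kr^{2k}/|\mu|$. Lemma~\ref{lem:stable} gives
\[
|\mu|\leq 2kC^{-1}r^{2k-K}<Cr^K\leq|f(x)|.
\]
Therefore $f_\xi(x)/\lambda=2|f(x)|^2+\langle\mu,f(x)\rangle>0$, which proves the claim.

Choose $0<\eta<\varepsilon$ and a smooth non-decreasing function $\chi$ that is $0$ near $0$ and $1$ on $[\eta^{2k}/2,\infty)$. Put $R=r^{2k}+\chi(Q)|f|^2$. Then $R=r^{2k}$ near the origin and $R=Q$ near the level $R=\eta^{2k}$. The set $\{R\leq\eta^{2k}\}$ is compact and lies in the interior of $B_\varepsilon$. The gradient
\[
\nabla R=\left(1+\chi'(Q)|f|^2\right)\nabla r^{2k}+\left(\chi(Q)+\chi'(Q)|f|^2\right)\nabla|f|^2
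\]
does not vanish on $B_\varepsilon\setminus\{0\}$. Following the flow of $\nabla R/|\nabla R|^2$ outwards from a small sphere gives a diffeomorphism $h:B\to\{R\leq\eta^{2k}\}$ with $R(h(y))=(\eta|y|)^{2k}$ and $h(y)=\eta y$ near the origin.

On $f^{-1}(0)$ we have $\nabla R=\nabla r^{2k}$. So the level sets of $R$ are transverse to $f^{-1}(0)$, and $f\circ h$ satisfies (I) on all spheres. A polar pair $(y,\xi)$ of $f\circ h$ on $S$ is a solution of $\nabla f_\xi=\lambda\nabla Q$ at $h(y)$. By Eq.~\eqref{eq:claim} we have $f_\xi(h(y))\neq0$, and the slope $2k\eta^{2k}\lambda/f_\xi(h(y))$ is positive.
\end{proof}

\begin{theorem}\label{thm:general}
Let $f:(\R^n,0)\to(\R^p,0)$ be a polynomial map with an isolated singularity and let $H\in\cP^{\st}$ be tame. If some Milnor open book of $f$ lies in the same component of $\cL^{\st}$ as $H|_S$, then $f$ and $H$ are equisingular.
\end{theorem}
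\begin{proof}
Let $h$ be the corresponding adapted ball and $\Phi=f\circ h$. Choose $\kappa<1$ such that $\Phi$ satisfies (M) for $\kappa\leq r\leq1$. Near the origin $\Phi$ is the polynomial $f(\eta\,\cdot)$. By Lemma~\ref{lem:stable} near the origin, and by compactness elsewhere, there are $K$ and $\delta$ such that every map that is $\delta$-close to $\Phi$ in $C^K(B_\kappa)$ and has the same $K$-jet at $0$ satisfies (I) for $0<r\leq\kappa$.

Apply Proposition~\ref{prop:glue} with $Y=\{0\}$. For $s>0$ the map $F_s$ vanishes at the origin and satisfies (I) for $0<r\leq\kappa s/2$ by part (iii), and for $\kappa s/2\leq r\leq1$ by part (ii). Together with part (i) this shows that $H$ is equisingular to $F_{s_0}$.

The polynomial $F_{s_0}$ has the same $K$-jet at the origin as $s_0^Mf(2\eta x/s_0)$. By Lemma~\ref{lem:stable} all maps on the segment between the two satisfy (I) on a common punctured ball. Finally, we deform the positive constants $s_0^M$ and $2\eta/s_0$ to $1$.
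\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A path as in Definition~\ref{def:equi} restricts to a path of maps on $S_\varepsilon$ that have $0$ as a regular value. This proves the ``only if'' statements in (a) and (b).

Suppose that $g_0,g_1\in\cL^{\st}$ have the same zero set and that $g_0/|g_0|=g_1/|g_1|$. Their derivatives in any direction normal to the zero set are positive multiples of each other, so the segment between $g_0$ and $g_1$ lies in $\cL^{\st}$. Hence maps that define isotopic open books lie in the same component of $\cL^{\st}$.

In (a) both maps are tame by Proposition~\ref{prop:tame}, and an open book is just a decomposition of the sphere according to sign. We apply Theorem~\ref{thm:general} with $H(x)=g(\eta x)$ for a small $\eta$.

In (b) let $H\in\cP^{\st}$ be tame with link $L_f$. By Lemma~\ref{lem:adapted} both $f$ and $g$ have Milnor open books. An open book in $S^3$ is determined up to isotopy by its oriented binding, see \cite{waldhausen} and \cite[\S4]{EN}. Thus $f$ and $g$ are both equisingular to $H$.

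In (c) both maps are tame. By the theorem of Durfee and Kato \cite{durfee,kato}, simple fibered knots in $S^{2l-1}$, $l\geq4$, with isomorphic Seifert forms are isotopic as fibered knots. Links of isolated complex hypersurface singularities are simple \cite{milnor}, and we conclude as in (a).
\end{proof}

For completeness we include the standard argument, going back to King \cite{king}, that these paths are topologically trivial.

\begin{lemma}\label{lem:trivial}
For a path $f_t$ as in Definition~\ref{def:equi} there is a continuous family of homeomorphism germs $\phi_t$ of $(\R^n,0)$ with $f_t\circ\phi_t=f_0$.
\end{lemma}
\begin{proof}
It suffices to treat one analytic piece. By (I) and a partition of unity there is a smooth time-dependent vector field $X_t$ on $B_\varepsilon\setminus\{0\}$ with $df_t(X_t)=-\partial_tf_t$ that is tangent to the spheres in a neighbourhood of $\{(x,t):f_t(x)=0\}$. The value of $f_t$ is constant along its trajectories.

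No trajectory reaches the origin. For a non-zero value this follows from $f_t(0)=0$, and a trajectory with value zero stays on one sphere. For every $r\leq\varepsilon$ there is a $\delta(r)>0$ such that $X_t$ is tangent to $S_r$ wherever $|f_t|<\delta(r)$. Trajectories that pass sufficiently close to the origin therefore stay in $B_r$. So the flow is defined near the origin for all $t$, and both the flow and its inverse extend continuously to the origin.
\end{proof}

\begin{remark}
The upper bound on the slopes of $H$ enters only through Lemma~\ref{lem:fold}(iii). Just inside the fold the spheres of $H$ are traversed in the reverse order, and the logarithmic derivative of a polynomial factor has to outweigh their slopes. A tame realisation of every fibered link would, by Theorem~\ref{thm:class}(b), identify the equisingularity classes of isolated singularities $\R^4\to\R^2$ with the isotopy classes of oriented fibered links.
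\end{remark}

\end{document}
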